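# Cut where three blocks meet: a short proof of the Oh–Ahn balanced subdivision theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oh and Ahn proved that a simple $n$-gon in read-only memory can be cut by vertical segments into $O(\min\{n/s,s\})$ subpolygons of complexity $O(\max\{n/s,s\})$, in $O(n^2/s)$ time with $O(s)$ words of workspace. We give a short proof. Mark every $\Delta$-th vertex, which divides the boundary into blocks. Cut at a vertex exactly when it is marked or its vertical extension meets three different blocks. This single test replaces their three-stage construction, and its analysis is a few lines about trees.

## 1. Introduction

Let $P$ be a closed simple polygon whose vertices $v_0,\dots,v_{n-1}$ are stored in clockwise order in read-only random-access memory. An algorithm has $O(s)$ words of workspace, where $1\le s\le n$, and a write-only output stream. As in [12], we assume that the vertices have distinct $x$-coordinates, which a symbolic shear ensures [5, Ch. 6].

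The *extension* $E(v)$ of a vertex $v$ is the maximal vertical segment in $P$ that contains $v$. It may be the single point $v$. Its endpoints other than $v$ are the *feet* of $v$. Feet lie in the interiors of edges.

**Theorem A** (Oh and Ahn [12, Theorem 13]). *One can compute $O(\min\{n/s,s\})$ extensions that subdivide $P$ into $O(\min\{n/s,s\})$ subpolygons of complexity $O(\max\{n/s,s\})$, deterministically, in $O(n^2/s)$ time and with $O(s)$ words of workspace.*

### Previous work

Asano et al. [2] cut $P$ into $O(s)$ pieces of size $O(n/s)$ in $O(n^2)$ time by repeated bisection. Har-Peled [10] and Aronov et al. [1] gave randomized alternatives. Theorem A is the bound recorded in the survey [3]. I know of no better deterministic bound and no proof other than the one in [12].

That proof cuts in three stages.

1. It cuts at every $\Delta$-th vertex, for a suitable $\Delta$.
2. It cuts at four kinds of "extreme" vertices of each resulting boundary chain.
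3. It recomputes the extensions inside each subpolygon and separates triples of consecutive earlier cuts.

Implementing these stages and analysing their interaction takes Lemmas 3–9, Corollary 10 and Lemma 11 of [12].

### What is new

Fix an integer $1\le\Delta\le n$ and put $k=\lceil n/\Delta\rceil$. Call $v_0,v_\Delta,\dots,v_{(k-1)\Delta}$ the *marks*. Removing the marks from $\partial P$ leaves $k$ open arcs, the *blocks*. Each block contains at most $\Delta-1$ vertices.

> **Rule.** Select $v$ if $v$ is a mark or $E(v)$ meets three different blocks.

**Theorem 1.** *For all $1\le \Delta\le n$ and $1\le s\le n$:*

**(a)** *Fewer than $2k$ vertices are selected, and their extensions cut $P$ into fewer than $4k$ subpolygons.*

**(b)** *Each subpolygon borders at most two selected extensions and has at most $2\Delta+4$ vertices.*

**(c)** *The selected extensions can be output deterministically in $O(n^2/s)$ time with $O(s)$ words of workspace.*

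Theorem A is the case $\Delta=\max\{s,\lceil n/s\rceil\}$. In that case $k=O(\min\{n/s,s\})$, so the selected extensions fit in the workspace. Their endpoints can be sorted along $\partial P$ in $O(k\log k)=O(n)$ time, which gives the representation used in the applications in [12].

The Rule decides each vertex in constant time from its own feet, independently of all other cuts. It needs no stages, recursion or intermediate subpolygons. Theorem 1 also allows every $\Delta$, whereas [12, Lemma 12] requires $\Delta\ge\max\{n/s,(s\log n)/n\}$. Part (b) replaces the $O(1)$ of [12, Corollary 10] by $2$.

### What is borrowed

The marks, and the idea of finding feet by treating boundary chains in pairs, come from [12]. The third stage there also uses extensions that separate three objects. Adding the branching nodes to a set of tree nodes is a standard device, often called the LCA closure; see for example [9]. The observation here is that, in the tree of trapezoids, membership in this closure can be read off from three block numbers without building the tree.

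No lemma of [12] is assumed. We use one classical linear-space subroutine, which the original proof also needs, in a two-chain form [12, proof of Lemma 1].

**Fact** (Chazelle [7]; for a simplified proof see Dallant and Iacono [8, Theorem 1]). *Given a simple polygonal path with $m$ edges, one can find for every vertex the first edge of the path hit by the upward ray and by the downward ray from it, if there is one, deterministically in $O(m)$ total time and space.*

The Fact serves only to save a logarithm. With a textbook plane sweep in its place, the same proof gives time $O((n^2/s)\log 2s)$. Sections 2 and 3 are the whole proof of Theorem 1. The optional Section 4 shows that, for $s\le n/\log^2 n$, the Fact can be avoided with no loss in running time.

## 2. The Rule gives a balanced subdivision

### The tree of trapezoids

Cutting $P$ along all $n$ extensions gives its usual decomposition into trapezoids, some of which degenerate to triangles. The left side of each trapezoid lies on one extension, and the right side lies on another.

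Let $T$ be the graph whose nodes are the vertices of $P$, with an edge $uv$ for each trapezoid between $E(u)$ and $E(v)$. It is connected because $P$ is connected. It has no cycle because a vertical chord through any trapezoid disconnects $P$. So $T$ is a tree. It is used only in the analysis.

Cutting $P$ along $E(v)$ corresponds to *splitting* $T$ at $v$, that is, giving each edge at $v$ its own copy of $v$. Suppose $E(v)$ meets $\partial P$ in $d\in\{1,2,3\}$ points, namely $v$ and its feet. Then $E(v)$ consists of $d-1$ chords. These cut $P$ into $d$ parts, one for each arc of $\partial P\setminus E(v)$. Hence:

> $(\ast)$ The node $v$ has degree $d\le3$ in $T$. The node sets of the $d$ components of $T-v$ are the vertex sets of the $d$ arcs of $\partial P\setminus E(v)$.

Let $H$ be the smallest subtree of $T$ that contains all marks.

**Lemma 2.** *The selected vertices are exactly the marks and the nodes of degree $3$ in $H$.*

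*Proof.* Let $v$ be unmarked. Then no point of $E(v)\cap\partial P$ is a mark. Three unmarked points of $\partial P$ lie in three different blocks if and only if each of the three arcs between them contains a mark. So, by $(\ast)$, $v$ is selected if and only if $T-v$ has three components that each contain a mark. This says exactly that $v$ has degree $3$ in $H$. ∎

### Proof of Theorem 1(a)

Every leaf of $H$ is a mark. A tree with at least one edge has more leaves than nodes of degree $3$. So $H$ has fewer than $k$ nodes of degree $3$, and by Lemma 2 at most $2k-1$ vertices are selected. Each extension increases the number of subpolygons by at most two, so there are at most $4k-1$ subpolygons. ∎

### Proof of Theorem 1(b)

A subpolygon $Q$ is the union of the trapezoids of one subtree $C$ obtained by splitting $T$ at all selected nodes. Every selected node of $C$ is a leaf of $C$.

Suppose that $C$ has three selected leaves. The paths between them meet at an inner node $z$ of $C$ and use three different edges at $z$. The three leaves lie in $H$, so these paths lie in $H$. Thus $z$ has degree $3$ in $H$ and is selected. This is impossible, since $z$ is not a leaf of $C$.

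So $Q$ borders at most two selected extensions, each along one side of one trapezoid. It borders at least one, because $v_0$ is selected and $T$ is connected. Each of these sides carries at most three vertices of $Q$, namely a vertex of $P$ and its feet.

The rest of $\partial Q$ consists of at most two open arcs of $\partial P$ that avoid all selected extensions. Such an arc contains no mark, so it lies within one block. Therefore $Q$ has at most
$$2\cdot3+2(\Delta-1)=2\Delta+4$$
vertices. ∎

## 3. Applying the Rule

**Lemma 3.** *All vertices of $P$ can be listed, each once and together with its feet and the edges containing them, in $O(n^2/s)$ time with $O(s)$ words.*

*Proof.* It suffices to find the first point of $\partial P$ hit by each of the two vertical rays from each vertex. That point is a foot exactly when the ray starts into the interior of $P$, which can be read off from the two edges at the vertex.

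Divide $\partial P$ into $O(n/s)$ chains, at least three in number, each with at most $s$ edges. Process the chains $\gamma$ one at a time. Store the nearest hit found so far for each ray from a vertex of $\gamma$, and update these hits for every chain $\beta$ as follows.

* If $\beta$ equals $\gamma$ or is adjacent to it, then $\gamma\cup\beta$ is a simple path. Apply the Fact to it.
* If the $x$-ranges of $\beta$ and $\gamma$ are disjoint, no ray from $\gamma$ hits $\beta$. Do nothing.
* Otherwise, join the chains by a vertical segment, as in [4]. Choose a vertical line that meets both chains and avoids their vertices. Walk along it from any point of $\gamma$ to the nearest point $q$ of $\beta$, and let $p$ be the last point of $\gamma$ on this walk. Scanning the two chains finds the line, $q$ and $p$ in $O(s)$ time. The points $p$ and $q$ split $\gamma$ and $\beta$ into two parts each. A part of $\gamma$, the segment $pq$ and a part of $\beta$ together form a simple path. Apply the Fact to all four such paths.

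No ray from a vertex of $\gamma$ meets $pq$, so every hit found is a point of $\partial P$ on the ray. If the true first hit lies on $\beta$, then it lies on a common path with the origin of the ray, and so it is found. Thus, after the last $\beta$, the stored hits are correct. List all vertices of $\gamma$ except its last one, and reuse the space.

There are $O((n/s)^2)$ pairs $(\gamma,\beta)$, and each takes $O(s)$ time and space. ∎

### Proof of Theorem 1(c)

Run the algorithm of Lemma 3. When it lists $v_i$, output $E(v_i)$ if

* $\Delta$ divides $i$, or
* $v_i$ has two feet, on edges $v_av_{a+1}$ and $v_bv_{b+1}$, and $\lfloor i/\Delta\rfloor$, $\lfloor a/\Delta\rfloor$, $\lfloor b/\Delta\rfloor$ are pairwise different.

Here $0\le a,b<n$ and $v_n=v_0$. This test is the Rule, and it takes constant time and space per vertex. ∎

This completes the proofs of Theorem 1 and Theorem A.

## 4. Complement: avoiding the Fact

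This section is not needed for Theorem 1. It shows that, outside the top of the range of $s$, the full $O(n^2/s)$ bound follows from textbook tools alone.

**Proposition 4.** *For $s\le n/\log^2 n$, the bounds of Lemma 3, and hence of Theorem 1, can be achieved using only sorting, heaps and plane sweep.*

*Proof.* Put $r=1+\lfloor\log_2 s\rfloor$. Then $r\le s$, $r^3=O(s)$ and $r^2=O(n/s)$. A sweep costs $O(r)$ time per edge, so we arrange that each batch of vertices is swept against only $O(n/r)$ edges.

*Splitters.* Let $X$ be a totally ordered set of at most $n$ items that can be generated by a linear-time scan of the input and compared in constant time. We find at most $r$ items of $X$ that divide it into gaps of size $O(n/r)$, by sampling from sorted groups in the manner of [11].

Put $g=\lceil n/s\rceil$ and $t=\lceil s/r\rceil$. Read $X$ in at most $g$ groups of at most $s$ items, sort each group, and take every $t$-th item of it. In $O(nr)$ time this generates, without storing it, a sample $Y$ with $|Y|\le nr/s$.

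List $Y$ in increasing order by generating it $O(1+nr/s^2)$ times. Each time, keep in a heap the $s$ smallest items larger than the last one listed. Take every $g$-th listed item as a splitter, which gives at most $r$ splitters.

A gap contains fewer than $g$ items of $Y$. A group with $j$ sample items in the gap has fewer than $(j+1)t$ items there. So the gap has fewer than $2gt\le 8n/r$ items of $X$. The procedure takes $O(nr+n^2r^2/s^2)$ time and $O(s)$ words.

*Cells.* Apply this procedure to the $x$-coordinates of the vertices. This gives at most $r+1$ closed vertical slabs, each containing $O(n/r)$ vertices.

An edge that meets a slab either has an endpoint in it or crosses it completely. There are $O(n/r)$ edges of the first kind. The edges of the second kind are ordered by height within the slab. Find splitters among them and cut the slab along these edges.

We obtain $O(r^2)$ closed convex cells, each with at most four sides and each meeting $O(n/r)$ edges. The cells fit in the workspace. Computing them takes $O(nr^2+n^2r^3/s^2)=O(n^2/s)$ time.

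*Rays.* Assign each vertex to one cell containing it, choosing the left slab in case of a tie. A vertical ray can leave a cell only through an edge of $P$. So its first hit, if any, lies in the cell of its origin.

For each cell, collect its vertices in batches of at most $s$ by scanning the input. There are at most $n/s+O(r^2)=O(n/s)$ batches in total.

For each batch, scan all edges and collect those that meet the cell, $s$ at a time. For each such collection, update the nearest hits of the batch by a plane sweep [5], in $O(sr)$ time and $O(s)$ space. A batch therefore costs
$$O(n)+O\!\left(1+\frac{n}{rs}\right)\cdot O(sr)=O(n),$$
and the total time is $O(n^2/s)$. ∎

The two-chain step in Lemma 3 is also a special case of the results of [4] and [6] on disjoint chains. It is written out above so that the Fact is the only non-textbook result used in this paper.
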